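\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\W}{\mathrm W_1}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A Uniform Ajtai--Koml\'os--Tusn\'ady Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the $1$-Wasserstein error of an empirical measure simultaneously over an arbitrary class of maps into the plane. Up to a constant, the expected worst error is at most the expected worst error of the sample means plus $\sqrt{\log n/n}$, which is the Ajtai--Koml\'os--Tusn\'ady rate for a single map. The only assumption is a uniform $L_{2,1}$ bound on the maps, and this tail condition is sharp. This determines the worst-case rate of the projection robust Wasserstein distance in the critical case of two-dimensional projections: on the unit ball of any dimension it is $\sqrt{\log n/n}$, where the best dimension-free bound was $\log n/\sqrt n$. For every isotropic log-concave law on $\R^d$ the rate is $\sqrt{(d+\log n)/n}$. The proof rests on a chain rule for Gaussian widths that has no logarithmic loss when the outer functions are Lipschitz and lie in a Hilbert ball. For general Lipschitz outer classes, we show that the best factor in the chain rule has order $\log n/\log\log n$.
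\end{abstract}

\bigskip
\noindent\textbf{Keywords:} Optimal matching, Projection robust Wasserstein distance, Gaussian width, Chain rule, Majorizing measures

\section{Introduction}

The optimal matching theorem of \citet{AKT} (AKT) states that $n$ independent uniform points in the unit square lie at transportation distance of order $\sqrt{\log n/n}$ from their common law. It is a basic benchmark in probability and in statistical optimal transport, and it concerns the critical dimension. For bounded laws, the worst-case rate is $n^{-1/2}$ on the line and $n^{-1/k}$ in dimension $k\ge3$, and both upper bounds follow from metric entropy. In the plane, entropy gives only $\log n/\sqrt n$.

In high-dimensional data analysis, a low-dimensional view is usually chosen after the data have been seen. Let $X,X_1,\dots,X_n$ be independent with law $\mu$, let $\mu_n=\frac1n\sum_{i=1}^n\delta_{X_i}$, and let $\cH$ be a class of maps with values in $\R^k$. The sampling error of such a view is controlled by
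\begin{equation}\label{eq:problem}
\E\sup_{h\in\cH}\W(h_\#\mu_n,h_\#\mu),
\end{equation}
where $h_\#\mu$ is the law of $h(X)$. Here $\W(\nu,\nu')$ is the infimum of $\E|Y-Y'|$ over $Y\sim\nu$ and $Y'\sim\nu'$. By duality,
\begin{equation}\label{eq:dual}
\W(\nu,\nu')=\sup_{f\in\cL}\int f\,\mathrm d(\nu-\nu'),
\end{equation}
where $\cL$ is the set of $1$-Lipschitz functions that vanish at the origin. The main example is the class of orthogonal projections of $\R^d$. It gives the \emph{projection robust Wasserstein distance} \citep{PC,NR}
\[
\PW_k(\mu_n,\mu)=\sup\big\{\W(U_\#\mu_n,U_\#\mu):\ U\in\R^{k\times d},\ UU^\top=I_k\big\},
\]
which is called the max-sliced distance when $k=1$.

For $k=1$ and $k\ge3$, the supremum over $U$ is known to leave the worst-case rate unchanged, however large $d$ is \citep{CR,Boe}. For $k=2$ there is a gap. Over laws on the unit ball of $\R^d$, the available arguments give
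\begin{equation}\label{eq:gap}
c\sqrt{\frac{\log n}{n}}\ \le\ \sup_\mu\E\,\PW_2(\mu_n,\mu)\ \le\ C\min\left\{\frac{\log n}{\sqrt n},\ \sqrt{\frac{d\log n}{n}}\right\}.
\end{equation}
The difficulty is as follows. In the plane, each of about $\log n$ spatial scales contributes $n^{-1/2}$ to \eqref{eq:dual}. The AKT rate holds because these contributions add in squares, and the usual proofs of this fact fix the map in advance. A map that depends on the data can be adjusted at every scale.

In this paper, we show that the lower bound in \eqref{eq:gap} is the correct order. More generally, for every class of planar maps, \eqref{eq:problem} is bounded by the uniform error of the sample means plus the AKT term. We obtain this from a chain rule for Gaussian widths. We also show that the corresponding statement for general classes of Lipschitz test functions is false: a data-dependent choice of the map can cost almost a full logarithm.

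\paragraph{Relation with other work.}
For a single map, \citet{T92} extended the AKT upper bound to all laws on the square, and \citet{Y92} to unbounded laws under moment conditions. \citet{T94} derived the AKT bound from his ellipsoid theorem. \citet{AST} and \citet{BL} used smoothing and negative Sobolev norms.

The closest uniform result is Theorem~2 of \citet{CR}. For a bounded class, it bounds \eqref{eq:problem} by the Rademacher complexity of $\cH$ plus $n^{-1/2}$, $\log n/\sqrt n$ or $n^{-1/k}$, for $k=1$, $k=2$ or $k\ge3$ respectively. \citet{Boe} obtained dimension-free bounds for linear maps under moment assumptions, and these are essentially sharp for $k=1$. Both papers cover $\cL$ in a (possibly weighted) uniform norm, which costs $\log n$ in the plane. \citet{NR} use a net of projections and a transport inequality, at the price of a term $\sqrt{dk\log n/n}$. Combined with the AKT bound, their argument gives the second upper bound in \eqref{eq:gap}. \citet{Lin} weaken the tail assumption, again with dimension-dependent bounds. For recent work on classes of real-valued maps, see \citet{BM}.

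Chain rules for Gaussian widths go back to \citet{Ma}. His bound involves a Gaussian average of Lipschitz quotients, which can be of order $\sqrt n$ for the class $\cL$. \citet{TJJ} replaced this quantity by the worst-case width of the outer class, and lost a factor $\log n$.

\paragraph{Our Contributions.} We prove the following results.
\begin{itemize}
\item[1.] A chain rule with a universal constant holds for Lipschitz functions in a Hilbert ball. It requires no smoothness of the kernel (Theorem~\ref{thm:chain}).
\item[2.] For general outer classes, the optimal factor in the chain rule of \citet{TJJ} has order $\log n/\log\log n$ (Theorem~\ref{thm:general}).
\item[3.] The AKT bound holds uniformly over any class of maps, up to the unavoidable error of the sample means and under a sharp tail condition (Theorem~\ref{thm:AKT} and Proposition~\ref{prop:tail}).
\item[4.] The gap in \eqref{eq:gap} closes, and $\E\,\PW_2(\mu_n,\mu)$ has order $\sqrt{(d+\log n)/n}$ for every isotropic log-concave $\mu$ (Theorem~\ref{thm:PW}). For these laws, this is also the optimal radius for Wasserstein robust bounds on all functionals of two linear predictors (Proposition~\ref{prop:DRO}).
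\end{itemize}

\paragraph{Notation.}
We write $|\cdot|$ for the Euclidean norm, $B(x,r)$ for a closed Euclidean ball, $\|\cdot\|_1$ for the sum of the absolute values of all coordinates, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm. The Gaussian and Rademacher widths of a bounded set $S\subset\R^m$ are
\[
w(S)=\E\sup_{x\in S}\langle g,x\rangle,\qquad b(S)=\E\sup_{x\in S}\langle\varepsilon,x\rangle,
\]
where $g$ is standard Gaussian and $\varepsilon$ is uniform on $\{-1,1\}^m$. For $t=(t_1,\dots,t_n)\in(\R^k)^n=\R^{kn}$ and $f:\R^k\to\R$, we put $f(t)=(f(t_1),\dots,f(t_n))$. We also put $\cF(T)=\{f(t):f\in\cF,\ t\in T\}$ and $\cF(t)=\cF(\{t\})$. We write $\mu h=\int h\,\mathrm d\mu$. The letters $c,C$ denote positive universal constants, and $C_k$ depends only on $k$. Their values may change from line to line. The relation $A\asymp B$ means $cB\le A\le CB$. Suprema over $\cL$ and over projections can be restricted to countable dense subsets, so they are measurable.

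\section{Chain rules}\label{sec:chain}

By \eqref{eq:dual} and symmetrization, bounding \eqref{eq:problem} amounts to bounding the width of $\cL(T)$, where $T$ records the values of the maps on the sample. We therefore begin with the widths of composite sets.

\subsection{Hilbertian outer classes}

\begin{theorem}\label{thm:chain}
Let $\cF$ be a subset of the unit ball of a real Hilbert space $E$, let $T\subset\R^m$ be bounded, and let $L>0$. Let $A_t:E\to\R^n$, $t\in T$, be bounded linear maps such that
\begin{equation}\label{eq:lip}
|A_tf-A_sf|\le L|t-s|\qquad\text{for all }f\in\cF\text{ and }s,t\in T.
\end{equation}
Then
\[
\E\sup_{t\in T,\,f\in\cF}\langle g,A_tf\rangle\le C\Big(L\,w(T)+\sup_{t\in T}\|A_t\|_\HS\Big).
\]
\end{theorem}

The first term is the usual bound for a fixed $f$, and the second is the usual bound for a fixed $t$. Condition \eqref{eq:lip} is imposed only on $\cF$, not on the whole unit ball, so the map $t\mapsto A_t$ need not be regular.

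For example, let $\Phi:\R^k\to E$ be any map. Let $\cF$ be a class of $L$-Lipschitz functions of the form $f=\langle u_f,\Phi(\cdot)\rangle$ with $\|u_f\|\le M$. Apply the theorem to the vectors $u_f/M$ and the maps $A_tu=M(\langle u,\Phi(t_i)\rangle)_{i\le n}$. For every bounded $T\subset(\R^k)^n$, this gives
\begin{equation}\label{eq:kernel}
w(\cF(T))\le C\bigg(L\,w(T)+M\sup_{t\in T}\Big(\sum_{i=1}^n\|\Phi(t_i)\|^2\Big)^{1/2}\bigg).
\end{equation}
The kernel bounds of \citet{Ma} and \citet{CR} use the Lipschitz constant of $\Phi$. That constant does not appear in \eqref{eq:kernel}, which allows us to use a rough feature map in Section~\ref{sec:AKT}.

The proof approximates $A_tf$ at finer and finer scales. At each scale, it lists the candidates for $f$ in order of increasing Hilbert norm. A good candidate can come late in the list only if the smallest norm of an approximation increases at that scale, and the total increase is bounded. This use of convexity comes from the ellipsoid theorem of \citet{T94} and its treatment by \citet{vH}. The additional point here is that the list can be built from an approximation of $t$, while the position of a good candidate is bounded using the singular values of $A_t$ itself.

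\subsection{General outer classes}

It is natural to ask whether $\|A_t\|_\HS$ can be replaced by the actual width of the outer class. A uniform AKT theorem would then follow from the non-uniform one. The next result shows that this is impossible, and it determines the loss.

\begin{theorem}\label{thm:general}
The following statements hold.
\begin{itemize}
\item[(i)] Let $T\subset(\R^k)^n$ be bounded, let $\cF$ be a pointwise bounded class of $L$-Lipschitz functions on $\R^k$, and put $w_*=\sup_{t\in T}w(\cF(t))$. For every $\kappa\ge2$,
\[
w(\cF(T))\le C\left(\kappa L\,w(T)+\Big(1+\frac{\log n}{\log\kappa}\Big)w_*\right).
\]
In particular, $w(\cF(T))\le C\frac{\log n}{\log\log n}\big(L\,w(T)+w_*\big)$ for $n\ge16$.
\item[(ii)] For every sufficiently large $n$, there are an integer $k$, a finite set $T\subset(\R^k)^n$ and a finite class $\cF$ of $1$-Lipschitz functions $\R^k\to[-1,1]$ such that
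\[
w(T)+\sup_{z\in(\R^k)^n}w(\cF(z))\le C\sqrt n,\qquad w(\cF(T))\ge c\sqrt n\,\frac{\log n}{\log\log n}.
\]
\end{itemize}
\end{theorem}

Part (i) improves the factor $\log n$ of \citet{TJJ}. Part (ii) shows that the new factor is optimal, even if the outer class is charged for its width on the worst $n$ points of the whole space. The dimension $k$ in part (ii) grows with $n$.

\section{Uniform matching bounds}\label{sec:AKT}

We now return to \eqref{eq:problem}. Put
\[
\rho_2(n)=\sqrt{\frac{\log(en)}{n}},\qquad \rho_k(n)=n^{-1/k}\quad(k\ge3).
\]
We measure the tails of a random vector $Y$ by
\[
\|Y\|_{2,1}=\int_0^\infty\sqrt{\P(|Y|>u)}\,\mathrm du.
\]
This is the functional that governs the parametric rate on the line \citep{dBGM}. Markov's inequality gives
\begin{equation}\label{eq:moment}
\|Y\|_{2,1}\le\frac{q}{q-2}\,(\E|Y|^q)^{1/q}\qquad\text{for every }q>2.
\end{equation}

\begin{theorem}\label{thm:AKT}
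Let $\mu$ be a probability measure on a measurable space, let $k\ge2$, and let $\cH$ be a countable class of $\mu$-integrable maps into $\R^k$. Put
\[
\Delta_n(\cH)=\E\sup_{h\in\cH}|\mu_nh-\mu h|,\qquad \Lambda(\cH)=\sup_{h\in\cH}\|h(X)-\mu h\|_{2,1}.
\]
Then, for every $n\ge1$,
\[
\Delta_n(\cH)\le\E\sup_{h\in\cH}\W(h_\#\mu_n,h_\#\mu)\le C_k\big(\Delta_n(\cH)+\Lambda(\cH)\,\rho_k(n)\big).
\]
\end{theorem}

The size of the class enters only through $\Delta_n(\cH)$, which is also a lower bound. The tail assumption concerns one map at a time, and there is no separate assumption on the envelope $\sup_h|h|$. For $k=2$, the theorem improves on the earlier bounds even for bounded maps. For $k\ge3$, the bounded case is due to \citet{CR}, and what we add is the weak tail assumption.

The AKT lower bound shows that $\rho_2(n)$ cannot be reduced. The next proposition shows that its coefficient cannot be reduced either, whatever the shape of the tails. Its proof adds up the matching costs of separated cells, a standard device in lower bounds for matching \citep[see][]{BB}.

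\begin{proposition}[Sharpness of the tail condition]\label{prop:tail}
Let $\xi\ge0$ be integrable, and let $V$ be uniform on $[-1,1]^2$ and independent of $\xi$. Let $\nu$ be the law of $\xi V$, with empirical measure $\nu_n$. Then
\[
\liminf_{n\to\infty}\frac{\E\,\W(\nu_n,\nu)}{\rho_2(n)}\ge c\,\|\xi V\|_{2,1}.
\]
In particular, $\E\,\W(\nu_n,\nu)=O(\rho_2(n))$ if and only if $\|\xi V\|_{2,1}<\infty$.
\end{proposition}

\section{Linear projections and generalization bounds}\label{sec:PW}

In this section, $\mu$ is a law on $\R^d$ with covariance matrix $\Sigma$, and $2\le k\le d$. Put
\[
\Lambda_\mu=\sup_{|\theta|=1}\|\langle\theta,X-\E X\rangle\|_{2,1}.
\]
The law is called isotropic if it is centered and $\Sigma=I_d$.

\begin{theorem}\label{thm:PW}
For every $n\ge2$,
\begin{equation}\label{eq:PW}
\E\,\PW_k(\mu_n,\mu)\le C_k\left(\sqrt{\frac{\tr\Sigma}{n}}+\Lambda_\mu\,\rho_k(n)\right).
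\end{equation}
Moreover, the following equivalences hold uniformly in $n,d\ge2$.
\begin{itemize}
\item[(i)] With the supremum taken over all laws on the unit ball of $\R^d$,
\[
\sup_\mu\E\,\PW_2(\mu_n,\mu)\asymp\sqrt{\frac{\log n}{n}}.
\]
\item[(ii)] For every isotropic log-concave law $\mu$ on $\R^d$,
\[
\E\,\PW_2(\mu_n,\mu)\asymp\sqrt{\frac{d+\log n}{n}}.
\]
\end{itemize}
\end{theorem}

The theorem applies to the spiked transport model of \citet{NR}. In that model, two laws differ only along a $k$-dimensional subspace, and their $\W$ distance equals their $\PW_k$ distance. Suppose that all centered one-dimensional marginals have $L_3$ norm at most $\sigma$. By \eqref{eq:moment}, \eqref{eq:PW} and the triangle inequality, the plug-in estimator based on $\PW_k$ has mean absolute error at most $C_k\sigma(\sqrt{d/n}+\rho_k(n))$. This replaces their term $\sqrt{d\log n/n}$ by $\sqrt{d/n}$, which is the order of their dimension-dependent minimax lower bound. It also removes their subgaussian assumption.

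A second application concerns Wasserstein distributionally robust optimization. For $r\ge0$, let $\mathcal E_r$ be the event that
\begin{equation}\label{eq:DRO}
\Psi(B_\#\mu)\le\sup_{\nu:\ \W(\nu,\mu_n)\le r}\Psi(B_\#\nu)
\end{equation}
holds for all $B\in\R^{k\times d}$ and all real functionals $\Psi$ of integrable laws on $\R^k$. On this event, the robust in-sample risk bounds the true risk of every decision that depends on $k$ linear predictors. The case $k=2$ covers, for instance, the probability that a response falls outside a prediction interval with two fitted affine endpoints.

\begin{proposition}\label{prop:DRO}
We have $\mathcal E_r=\{\PW_k(\mu_n,\mu)\le r\}$. For $n\ge2$ and $\eta\in(0,1)$, this event has probability at least $1-\eta$ whenever
\[
r\ge C_k\left(\sqrt{\frac{\tr\Sigma}{\eta n}}+\Lambda_\mu\,\rho_k(n)\right).
\]
If $k=2$ and $\mu$ is isotropic and log-concave, then $\P(\mathcal E_r)\le1-c$ whenever $r\le c\sqrt{(d+\log n)/n}$.
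\end{proposition}

The identity in Proposition~\ref{prop:DRO} is the projection property of Wasserstein balls. For a single predictor, see \citet{MWW} for this property, and \citet{WLM} and \citet{ORVW} for generalization bounds based on the max-sliced distance. The new part is the sharp order of the radius for two predictors.

\section{Conclusion}

The AKT rate survives a supremum over any class of planar maps with uniformly bounded $L_{2,1}$ norms, at no cost beyond the uniform error of the sample means. This settles the worst-case rate of the projection robust $1$-Wasserstein distance in its critical dimension. The proof uses the fact that smoothed Lipschitz functions lie in a Hilbert ball. Without such structure, the chain rule loses a factor of order $\log n/\log\log n$. Our upper bound is sharp in the worst case and for isotropic log-concave laws, but not for every law: finitely supported laws, for example, converge faster. We do not know whether $\Lambda(\cH)\rho_k(n)$ can always be replaced by $\sup_h\E\,\W(h_\#\mu_n,h_\#\mu)$ when $k\ge2$ is fixed.

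\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}

\section{Proofs of the Main Results}

\subsection{Proofs of Section~\ref{sec:chain}}

We use the majorizing measure theorem of Fernique and Talagrand in two forms \citep{T87,T14}.

\begin{lemma}\label{lem:MM}
For every finite $S\subset\R^m$,
\[
w(S)\asymp\inf_\pi\max_{x\in S}\int_0^\infty\sqrt{\log\frac1{\pi(B(x,r))}}\,\mathrm dr
\asymp\inf_{(S_\ell)}\max_{x\in S}\sum_{\ell\ge0}2^{\ell/2}\dist(x,S_\ell).
\]
Here $\pi$ ranges over probability measures on $S$, and $(S_\ell)$ ranges over sequences of subsets of $S$ such that $S_0$ has one point and $S_\ell$ has at most $2^{2^\ell}$ points.
\end{lemma}

We also use Gaussian concentration. If $Z$ is an $a$-Lipschitz function of $g$, then $\P(Z>\E Z+au)\le e^{-u^2/2}$ for $u>0$. Hence any $N$ such variables satisfy
\begin{equation}\label{eq:gmax}
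\E\max_{i\le N}Z_i\le\max_{i\le N}\E Z_i+Ca\sqrt{\log(eN)}.
\end{equation}
The width of a set is the supremum of the widths of its finite subsets. In the two upper bounds below, we may therefore assume that $T$ and $\cF$ are finite. By rescaling, we may also assume that $L=1$.

\subsubsection{Proof of Theorem~\ref{thm:chain}}

\begin{proof}
Replace $E$ by the span of $\cF$, which does not increase any Hilbert--Schmidt norm. Let $\cK$ be the convex hull of $\cF$. It is a compact subset of the unit ball, and \eqref{eq:lip} holds for all its elements. Put
\[
S=\{A_tf:t\in T,\ f\in\cF\},\qquad D=\max_{t\in T}\|A_t\|_\HS,\qquad r_j=2^{-j}D,\qquad \delta_j=r_j/6.
\]
We may assume $D>0$. By Lemma~\ref{lem:MM}, there is a probability measure $\pi$ on $T$ with
\begin{equation}\label{eq:piT}
\max_{t\in T}\int_0^\infty\sqrt{\log\frac1{\pi(B(t,r))}}\,\mathrm dr\le Cw(T).
\end{equation}
We use $\pi$ to construct a majorizing measure on $S$.

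\medskip\noindent\emph{Step 1: a random sequence of approximations.}
For $j\ge0$, $y\in\R^n$ and $s\in T$, consider the compact convex set
\[
\cK_j(y,s)=\{u\in\cK:\ |A_su-y|\le2r_j\}.
\]
We attach a list $u_1,u_2,\dots$ to $(j,y,s)$ as follows. Call $u\in\cK_j(y,s)$ \emph{eligible at stage $i$} if $|A_su-A_su_l|\ge\delta_j$ for all $l<i$. Let $u_i$ be an eligible point of smallest norm, and stop when no point is eligible. The list is finite, because the points $A_su_i$ are $\delta_j$-separated in a bounded set. It may be empty.

Define a Markov chain $(Y_j)_{j\ge0}$ with $Y_0=0$. Given $Y_j=y$, draw $s$ from $\pi$, and independently draw an integer $i\ge1$ with probability $1/(i(i+1))$. Put $Y_{j+1}=A_su_i$ if the list of $(j,y,s)$ has at least $i$ entries, and $Y_{j+1}=y$ otherwise. Each $Y_j$ takes finitely many values.

\medskip\noindent\emph{Step 2: the probability of following a given point.}
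Fix $t\in T$ and $f\in\cF$, and put $x=A_tf$. The chain does not depend on this choice. The function
\[
\varphi(r)=\min\{\|u\|^2:\ u\in\cK,\ |A_tu-x|\le r\}
\]
is nonincreasing and takes values in $[0,1]$. Put $a_j=(\varphi(\delta_j)-\varphi(4r_j))^{1/2}$. Since $a_j^2\le\varphi(r_{j+3})-\varphi(r_{j-2})$, telescoping gives
\begin{equation}\label{eq:budget}
\sum_{j\ge0}a_j^2\le5.
\end{equation}
Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $A_t$, padded with zeros. Let $d_j$ be the number of indices $l$ with $a_j\sigma_l>\delta_j/8$.

We claim the following. \emph{If $|y-x|\le r_j$ and $|s-t|\le\delta_j/4$, then the list of $(j,y,s)$ has an entry $u_N$ with $N\le241^{d_j}$ and $|A_su_N-x|\le r_{j+1}$.}

To prove the claim, note that $|A_su-A_tu|\le\delta_j/4$ for all $u\in\cK$. Let $u^*$ attain $\varphi(\delta_j)$. Then $|A_su^*-y|\le\delta_j/4+\delta_j+r_j\le2r_j$, so $u^*\in\cK_j(y,s)$. The list stops only when no point is eligible, so there is a first index $N$ with $|A_su_N-A_su^*|<\delta_j$. It satisfies
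\[
|A_su_N-x|\le\delta_j+\delta_j/4+\delta_j\le r_{j+1}.
\]

It remains to bound $N$. The point $u^*$ is eligible at every stage $i\le N$, so $\|u_i\|^2\le\varphi(\delta_j)$ for $i\le N$. Also $|A_tu_1-x|\le\delta_j/4+2r_j+r_j\le4r_j$, so $\|u_1\|^2\ge\varphi(4r_j)$. Since $u_1$ has the smallest norm in the convex set $\cK_j(y,s)$, we have $\langle u_1,u_i-u_1\rangle\ge0$. Therefore
\[
\|u_i-u_1\|^2\le\|u_i\|^2-\|u_1\|^2\le a_j^2\qquad(i\le N).
\]
Put $z_i=A_t(u_i-u_1)$ for $i\le N$. Comparing $A_t$ with $A_s$ gives
\[
|z_i|\le4r_j+\delta_j/2\le5r_j,\qquad |z_i-z_l|\ge\delta_j/2\quad(i\ne l).
\]
Let $P$ be the orthogonal projection onto the span of the first $d_j$ left singular vectors of $A_t$. Then $|z_i-Pz_i|\le a_j\sigma_{d_j+1}\le\delta_j/8$. Hence $Pz_1,\dots,Pz_N$ are $\delta_j/4$-separated points in a $d_j$-dimensional ball of radius $5r_j$. Comparing volumes gives $N\le(1+40r_j/\delta_j)^{d_j}=241^{d_j}$. If $d_j=0$, separation forces $N=1$, so the bound still holds. This proves the claim.

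Put
\[
c_j=1+11d_j+\log\frac1{\pi(B(t,r_j/24))}.
\]
We have $N(N+1)\le2\cdot241^{2d_j}\le e^{1+11d_j}$. By the claim, at time $j$ the chain moves from any state in $B(x,r_j)$ into $B(x,r_{j+1})$ with probability at least $e^{-c_j}$. Since $|Y_0-x|\le D=r_0$, we obtain
\begin{equation}\label{eq:follow}
\P(|Y_j-x|\le r_j)\ge\exp\Big(-\sum_{0\le i<j}c_i\Big).
\end{equation}

\medskip\noindent\emph{Step 3: summing the costs.}
For $\ell\ge0$, let $J_\ell=\{j\ge0:2^\ell\le d_j<2^{\ell+1}\}$. If $J_\ell$ is nonempty, let $j_\ell$ be its smallest element. The definition of $d_j$ gives $r_{j_\ell}<48\,a_{j_\ell}\sigma_{2^\ell}$, and so
\[
\sum_{j\in J_\ell}r_j\sqrt{d_j}\le2r_{j_\ell}2^{(\ell+1)/2}\le C\,a_{j_\ell}2^{\ell/2}\sigma_{2^\ell}.
\]
The indices $j_\ell$ are distinct, and $\sum_\ell2^\ell\sigma_{2^\ell}^2\le2\sum_l\sigma_l^2\le2D^2$. By the Cauchy--Schwarz inequality and \eqref{eq:budget}, $\sum_jr_j\sqrt{d_j}\le CD$. Next,
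\[
r_j\sqrt{\log\frac1{\pi(B(t,r_j/24))}}\le48\int_{r_j/48}^{r_j/24}\sqrt{\log\frac1{\pi(B(t,r))}}\,\mathrm dr.
\]
Summing over $j$ and using \eqref{eq:piT}, we conclude that
\begin{equation}\label{eq:cost}
\sum_{j\ge0}r_j\sqrt{c_j}\le C\big(D+w(T)\big).
\end{equation}

\medskip\noindent\emph{Step 4: the majorizing measure.}
Let $Y_j'$ be a point of $S$ nearest to $Y_j$, so that $|Y_j'-x|\le2|Y_j-x|$. Let $\pi'$ be the mixture of the laws of $Y_j'$, $j\ge0$, with weights $2^{-j-1}$. By \eqref{eq:follow} and $c_i\ge1$,
\[
\log\frac1{\pi'(B(x,2r_j))}\le(j+1)\log2+\sum_{i<j}c_i\le3\sum_{i<j}c_i\qquad(j\ge1).
\]
The set $S$ has diameter at most $2r_0$. Therefore
\[
\int_0^\infty\sqrt{\log\frac1{\pi'(B(x,r))}}\,\mathrm dr
\le2\sqrt3\sum_{j\ge1}r_j\sum_{i<j}\sqrt{c_i}=2\sqrt3\sum_{i\ge0}r_i\sqrt{c_i}.
\]
The point $x\in S$ was arbitrary, so \eqref{eq:cost} and Lemma~\ref{lem:MM} give $w(S)\le C(D+w(T))$.
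\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}[Proof of part (i)]
By Lemma~\ref{lem:MM}, choose sets $T_\ell\subset T$ of the allowed sizes such that $\sum_\ell2^{\ell/2}\dist(t,T_\ell)\le Cw(T)$ for all $t\in T$. The diameter $D$ of $T$ is then at most $Cw(T)$.

For $s,s'\in T$, the variable $Z_{s,s'}=\max_f\langle g,f(s)-f(s')\rangle$ has mean at most $2w_*$ and is $|s-s'|$-Lipschitz in $g$. Put
\[
\zeta=\sup_{\ell\ge1}\ \max_{\substack{s,s'\in T_0\cup\dots\cup T_\ell\\ s\ne s'}}\frac{(Z_{s,s'}-2w_*)_+}{2^{\ell/2}|s-s'|},
\]
where an empty maximum is zero. Gaussian concentration gives $\P(\zeta>u)\le\sum_{\ell\ge1}2^{2^{\ell+2}}e^{-2^{\ell-1}u^2}$, so $\E\zeta\le C$.

Let $J=\lceil\log n/(2\log\kappa)\rceil$ and fix $t\in T$. For $0\le j\le J$, let $\ell_j$ be the least $\ell$ with $\dist(t,T_\ell)\le D\kappa^{-j}$. Let $s_j$ be a point of $T_{\ell_j}$ nearest to $t$, with ties broken by a fixed rule. Then $\ell_0=0$, so $s_0$ does not depend on $t$. Also $|t-s_J|\le D/\sqrt n$. If $\ell_j=\ell_{j-1}$, then $s_j=s_{j-1}$. If $\ell_j>\ell_{j-1}$, then the minimality of $\ell_j$ gives
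\[
|s_j-s_{j-1}|\le2D\kappa^{1-j}\le2\kappa\dist(t,T_{\ell_j-1}).
\]
The values of $\ell_j$ that occur in the second case are distinct. Telescoping along $s_0,\dots,s_J,t$, we obtain for every $f\in\cF$
\[
\langle g,f(t)\rangle\le\langle g,f(s_0)\rangle+2Jw_*+C\kappa\zeta\,w(T)+\frac{D|g|}{\sqrt n}.
\]
Take the maximum over $f$ and $t$, and then the expectation. The last assertion follows with $\kappa=\log n/\log\log n$.
\end{proof}

\begin{proof}[Proof of part (ii)]
The outer functions will have $K$ levels. A level is switched on only where the input encodes the signs used at all earlier levels.

Let $K$ be the largest integer with $K^{2K}\le n$. For large $n$ we have $K\ge16$ and $K\asymp\log n/\log\log n$. Put $\alpha_l=K^{-l}$ and $N_l=K^{2l}$. A \emph{word} is a sequence $x=(x_1,\dots,x_K)$ with $x_l\in\{-1,1\}^{N_l}$. Its \emph{prefixes} are $x_{<l}=(x_1,\dots,x_{l-1})$ for $1\le l\le K$. Choose $k$ so that $\R^{k-1}$ has an orthonormal basis $e_{l,v}$ indexed by $1\le l<K$ and $v\in\{-1,1\}^{N_l}$. Encode the prefix $x_{<l}$ by
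\[
\gamma_l(x)=\sum_{1\le i<l}\alpha_{i+1}e_{i,x_i}.
\]
Then
\begin{equation}\label{eq:code}
|\gamma_K(x)-\gamma_l(x)|\le\alpha_l/8,\qquad |\gamma_l(x)-\gamma_l(x')|\ge\sqrt2\,\alpha_l\quad\text{if }x_{<l}\ne x'_{<l}.
\end{equation}
Let $p_l:\R\to\R^{N_l}$ send each integer $i$ to the standard basis vector with index $i\bmod N_l$, and let it be affine between consecutive integers. Let $\beta_l(r)=\min\{\alpha_l,(2\alpha_l-4r)_+\}$. This function equals $\alpha_l$ for $r\le\alpha_l/4$ and vanishes for $r\ge\alpha_l/2$. For $(a,y)\in\R\times\R^{k-1}$, define
\[
f_x(a,y)=\sum_{l=1}^K\langle x_l,p_l(a)\rangle\,\beta_l\big(|y-\gamma_l(x)|\big).
\]
We have $|f_x|\le2/K$, and $f_x$ is Lipschitz in $a$ with constant $2\sum_l\alpha_l\le1$. As a function of $y$, the $l$th term is $4$-Lipschitz. By \eqref{eq:code}, it is locally constant outside the shell $\alpha_l/8\le|y-\gamma_K(x)|\le5\alpha_l/8$. These closed shells are disjoint, so $f_x$ is $4$-Lipschitz in $y$ and $5$-Lipschitz overall. It suffices to prove the bounds for $\cF=\{f_x\}$ and then divide the functions by $5$.

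Let $T$ consist of the points $t(x)=((i,\gamma_K(x)))_{1\le i\le n}$. The blocks $x_l$ can be optimized separately, and the maximum of $2^{N_l}$ standard Gaussian variables has mean at most $\sqrt{2N_l}$. Hence
\[
w(T)\le\sqrt n\sum_{l<K}\alpha_{l+1}\sqrt{2N_l}\le\sqrt{2n}.
\]
By \eqref{eq:code}, $f_x(i,\gamma_K(x))=\sum_l\alpha_l\langle x_l,p_l(i)\rangle$. Each residue class modulo $N_l$ contains at least $n/(2N_l)$ of the integers $1,\dots,n$. Therefore
\[
w(\cF(T))\ge\E\max_x\langle g,f_x(t(x))\rangle=\sum_{l=1}^K\alpha_l\,\E\Big\|\sum_{i=1}^ng_ip_l(i)\Big\|_1\ge cK\sqrt n.
\]

Finally, fix any $z=((a_i,y_i))_{i\le n}\in(\R^k)^n$. Call a prefix $x_{<l}$ \emph{active} if $l=1$, or if $|y_i-\gamma_l(x)|<\alpha_l/2$ for some $i$. By \eqref{eq:code}, each $y_i$ activates at most one prefix of each length. So there are at most $nK$ active prefixes. Group the words according to their longest active prefix.

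Consider the group of a prefix $x_{<l}$. The terms of $f_x$ with index greater than $l$ vanish at all $n$ points. The terms with index less than $l$ are the same for all words in the group, and so are the numbers $b_i=\beta_l(|y_i-\gamma_l(x)|)\in[0,\alpha_l]$. The vectors $f_x(z)$ of this group therefore form a set of width at most
\[
\E\Big\|\sum_{i=1}^ng_ib_ip_l(a_i)\Big\|_1\le\sqrt{N_l}\,\alpha_l\sqrt n=\sqrt n.
\]
Since $|f_x(z)|\le2\sqrt n/K$, inequality \eqref{eq:gmax} gives
\[
w(\cF(z))\le\sqrt n+\frac{C\sqrt n}{K}\sqrt{\log(enK)}\le C\sqrt n.\qedhere
\]
\end{proof}

\subsection{Proofs of Section~\ref{sec:AKT}}

\subsubsection{Proof of Theorem~\ref{thm:AKT}}

We first state the published inequalities that we need.

\begin{lemma}\label{lem:tools}
Let $T\subset(\R^k)^n$ be finite, and let $\mathcal G$ be a countable class of $\mu$-integrable real functions.
\begin{itemize}
\item[(i)] {\rm\citep{LT}} We have $b(S)\le\sqrt{\pi/2}\,w(S)$ for every bounded set $S$, and
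\[
\E\sup_{\phi\in\mathcal G}(\mu_n\phi-\mu\phi)\le\frac2n\,\E\sup_{\phi\in\mathcal G}\sum_i\varepsilon_i\phi(X_i).
\]
If all $\phi\in\mathcal G$ are centered, then $\E\sup_\phi|\sum_i\varepsilon_i\phi(X_i)|\le2\,\E\sup_\phi|\sum_i\phi(X_i)|$.
\item[(ii)] {\rm\citep{Mb}} If $v:\R^k\to\R$ is $L$-Lipschitz, then $b(\{v(t):t\in T\})\le\sqrt2\,L\,b(T)$.
\item[(iii)] {\rm\citep{BeLa}} Every $t\in T$ can be written as $t=t'+t''$ in such a way that $\max_t\|t'\|_1\le Cb(T)$ and $w(\{t'':t\in T\})\le Cb(T)$.
\item[(iv)] {\rm\citep{Bou}} Suppose that $\mu\phi=0$, $\mu\phi^2\le\sigma^2$ and $|\phi|\le M$ for all $\phi\in\mathcal G$. Then $Z=\sup_\phi\mu_n\phi$ satisfies
\[
\P\big(Z>2\E Z+\sigma\sqrt{2u/n}+2Mu/n\big)\le e^{-u}\qquad(u>0).
\]
\end{itemize}
\end{lemma}

For a finite class $\cH$, put
\[
T_\cH=\{(h(X_1),\dots,h(X_n)):h\in\cH\},\qquad R(\cH)=\frac1n\,\E\,b(T_\cH).
\]
By parts (i) and (ii), every $L$-Lipschitz function $v:\R^k\to\R$ satisfies
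\begin{equation}\label{eq:contract}
\E\max_{h\in\cH}\mu_n(v\circ h)\le\max_{h\in\cH}\mu(v\circ h)+3L\,R(\cH).
\end{equation}
We abbreviate $\rho=\rho_k(n)$.

The next lemma treats classes whose tails have a common bound. It combines Theorem~\ref{thm:chain} with three known devices. These are dyadic annuli as in \citet{FG}, smoothing in a Sobolev space as in \citet{AST} and \citet{BL}, and the use of the Bednorz--Lata\l a decomposition for composite classes as in \citet{CR}.

\begin{lemma}\label{lem:profile}
Let $\cH$ be a finite class of measurable maps into $\R^k$. Suppose that there are numbers $p_j\in[0,1]$, $j\in\Z$, such that $\sum_j2^jp_j\le6$ and $\P(|h(X)|>2^j)\le p_j^2$ for all $h$ and $j$. Then
\[
\E\max_{h\in\cH}\W(h_\#\mu_n,h_\#\mu)\le C_k\big(R(\cH)+\rho\big).
\]
\end{lemma}

\begin{proof}
Put $\tau=R(\cH)+\rho$ and $I=\{j\in\Z:p_j\ge\tau\}$.

\medskip\noindent\emph{Step 1: a control function.}
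Let $S_j=\{y\in\R^k:2^{j+1}\le|y|\le2^{j+5}\}$ and $\psi_j(y)=(2^j-\dist(y,S_j))_+$. Define
\[
v=\sum_{j\in I}\frac{\tau}{p_j}\,\psi_j+\sum_{j\notin I}\psi_j.
\]
All coefficients lie in $[0,1]$. Each $\psi_j$ is $1$-Lipschitz, and at most six of them are nonzero at any point. So $v$ is $12$-Lipschitz. Since $\psi_j(y)\le2^j\mathbf 1_{\{|y|>2^j\}}$, we have
\begin{equation}\label{eq:vmean}
\mu(v\circ h)\le\tau\sum_j2^jp_j\le6\tau\qquad(h\in\cH).
\end{equation}

\medskip\noindent\emph{Step 2: smoothing.}
Let $\chi(u)=\min\{1,(2-u)_+\}$ and $\chi_j(y)=\chi(2^{-j-3}|y|)-\chi(2^{-j-2}|y|)$. For $f\in\cL$, put $f_j=f\chi_j$. Then $f=\sum_jf_j$. Each $f_j$ is $5$-Lipschitz, is bounded by $2^{j+4}$, and vanishes outside $\{2^{j+2}\le|y|\le2^{j+4}\}$.

Let $\tilde f_j(y)$ be the average of $f_j$ over $B(y,\eta_j)$, where $\eta_j=2^jn^{-1/k}$. Then $\tilde f_j$ is $5$-Lipschitz, vanishes outside $S_j$, and satisfies $|f_j-\tilde f_j|\le5n^{-1/k}\psi_j$. A point lies in at most five of the sets $S_j$, so $\tilde f=\sum_{j\in I}\tilde f_j$ is $50$-Lipschitz. For $j\in I$ we have $n^{-1/k}\le\rho\le\tau/p_j$. Hence
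\begin{equation}\label{eq:approx}
|f-\tilde f|\le5n^{-1/k}\sum_{j\in I}\psi_j+16\sum_{j\notin I}\psi_j\le16\,v.
\end{equation}

\medskip\noindent\emph{Step 3: a Hilbert space representation.}
Let $\omega_k$ be the volume of the unit ball of $\R^k$, and put
\[
G_j(z)=\frac{z}{k\omega_k\max\{|z|,\eta_j\}^k}.
\]
This vector field is Lipschitz, and its divergence is the uniform probability density on $B(0,\eta_j)$. Integration by parts gives
\[
\tilde f_j(y)=\int_{S_j}\langle\nabla f_j(z),G_j(y-z)\rangle\,\mathrm dz.
\]
We have $\int|\nabla f_j|^2\le C_k2^{jk}$. For $y\in S_j$,
\begin{equation}\label{eq:green}
\int_{S_j}|G_j(y-z)|^2\,\mathrm dz\le C_k\Big(\eta_j^{2-k}+\int_{\eta_j}^{2^{j+6}}u^{1-k}\,\mathrm du\Big)\le C_k2^{j(2-k)}n\rho^2,
\end{equation}
because $n\rho^2$ equals $\log(en)$ for $k=2$ and $n^{1-2/k}$ for $k\ge3$.

Let $E=\bigoplus_{j\in I}L^2(S_j;\R^k)$ and $\theta_j=2^{j(1-k)}p_j$. Define
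\[
u_f=\big(\theta_j^{1/2}\,\nabla f_j\big)_{j\in I},\qquad
\Phi(y)=\big(\theta_j^{-1/2}\,\mathbf 1_{S_j}(y)\,G_j(y-\cdot)\big)_{j\in I}.
\]
Then $\tilde f=\langle u_f,\Phi(\cdot)\rangle$ and $\|u_f\|^2\le C_k\sum_j2^jp_j\le C_k$. By \eqref{eq:green},
\begin{equation}\label{eq:diag}
\|\Phi(y)\|^2\le C_kn\rho^2\sum_{j\in I}\frac{2^j}{p_j}\mathbf 1_{S_j}(y)\le C_k\frac{n\rho^2}{\tau}\,v(y).
\end{equation}

\medskip\noindent\emph{Step 4: the chain rule.}
Condition on the sample, and write $T=T_\cH$. Decompose its elements as in Lemma~\ref{lem:tools}(iii), and let $T''=\{t'':t\in T\}$. Since $v$ is $12$-Lipschitz,
\[
\max_{t\in T}\sum_{i=1}^nv(t_i'')\le\Gamma:=n\max_{h\in\cH}\mu_n(v\circ h)+Cb(T).
\]
By \eqref{eq:approx}, all $f\in\cL$ and $t\in T$ satisfy
\[
\langle\varepsilon,f(t)\rangle\le\|t'\|_1+16\,\Gamma+\langle\varepsilon,\tilde f(t'')\rangle.
\]
We bound the expected supremum of the last term by a Gaussian width, using Lemma~\ref{lem:tools}(i). We then apply \eqref{eq:kernel} to the class $\{\tilde f:f\in\cL\}$ and the set $T''$. With \eqref{eq:diag} and $w(T'')\le Cb(T)$, this gives
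\[
b(\cL(T))\le C_k\Big(b(T)+\Gamma+\rho\sqrt{n\Gamma/\tau}\Big).
\]
Now average over the sample. By \eqref{eq:contract} and \eqref{eq:vmean}, $\E\Gamma\le Cn\tau$. Jensen's inequality then gives $\E\,b(\cL(T))\le C_kn(\tau+\rho)\le C_kn\tau$. The lemma follows from \eqref{eq:dual} and the symmetrization inequality in Lemma~\ref{lem:tools}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AKT}]
The lower bound holds because $\W$ dominates the distance between the means.

For the upper bound, monotone convergence allows us to assume that $\cH$ is finite. By translation invariance, we may assume that $\mu h=0$ for all $h$. The cases $\Lambda(\cH)\in\{0,\infty\}$ are trivial, so we rescale to $\Lambda(\cH)=1$. Lemma~\ref{lem:tools}(i), applied to each of the $k$ coordinates, gives
\begin{equation}\label{eq:desym}
R(\cH)\le2k\,\Delta_n(\cH).
\end{equation}
For every $h$ and $u>0$, we have $u\sqrt{\P(|h(X)|>u)}\le1$. It follows that $\mu|h|^2\le2$, and that $\mu(|h|-M)_+\le1/M$ for every $M>0$.

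\medskip\noindent\emph{Truncation.}
Take $M=\sqrt{n/\log(en)}\ge1$, so that $1/M\le C\rho$. Let $\bar h(x)$ be the point of $B(0,M)$ nearest to $h(x)$, and let $\bar\cH=\{\bar h:h\in\cH\}$. Each coordinate of the nearest-point map is $1$-Lipschitz, so Lemma~\ref{lem:tools}(ii) gives $R(\bar\cH)\le\sqrt2\,kR(\cH)$. Moreover,
\begin{equation}\label{eq:trunc}
\W(h_\#\mu_n,h_\#\mu)\le\W(\bar h_\#\mu_n,\bar h_\#\mu)+(\mu_n+\mu)(|h|-M)_+.
\end{equation}
By \eqref{eq:contract}, the maximum over $h$ of the last term has mean at most $2/M+3R(\cH)$.

\medskip\noindent\emph{Sorting by tails.}
Let $J=\lceil\log_2M\rceil$. For $h\in\cH$, put $p_j(h)=1$ if $j<0$, and $p_j(h)=0$ if $j\ge J$. For $0\le j<J$, let $p_j(h)$ be the smallest element of $\{1,2^{-1},\dots,2^{-J}\}$ that is at least $\sqrt{\P(|h(X)|>2^j)}$. Then $\P(|\bar h(X)|>2^j)\le p_j(h)^2$ for all $j$, and
\[
\sum_{j\in\Z}2^jp_j(h)\le1+\sum_{0\le j<J}2^j\Big(2\sqrt{\P(|h(X)|>2^j)}+2^{-J}\Big)\le1+4+1=6.
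\]
The sequence $(p_j(h))_{0\le j<J}$ is nonincreasing and takes values in a set of size $J+1$. There are at most $\binom{2J}{J}\le4^J\le4n$ such sequences. Thus $\bar\cH$ is a union of $N\le4n$ classes $\cH_1,\dots,\cH_N$, each of which satisfies the hypothesis of Lemma~\ref{lem:profile}. The variables
\[
Z_a=\max_{h\in\cH_a}\W(h_\#\mu_n,h_\#\mu)
\]
therefore satisfy $\E Z_a\le C_k(R(\cH)+\rho)$.

\medskip\noindent\emph{Combining the classes.}
By \eqref{eq:dual}, $Z_a$ is the supremum of $\mu_n\phi$ over the functions $\phi=f\circ h-\mu(f\circ h)$ with $f\in\cL$ and $h\in\cH_a$. These functions are bounded by $2M$ and have variance at most $2$. Apply Lemma~\ref{lem:tools}(iv), take a union bound over $a$, and integrate the tail. This gives
\[
\E\max_{a\le N}Z_a\le2\max_{a\le N}\E Z_a+C\left(\sqrt{\frac{\log(eN)}{n}}+\frac{M\log(eN)}{n}\right)\le C_k\big(R(\cH)+\rho\big).
\]
The theorem now follows from \eqref{eq:trunc} and \eqref{eq:desym}.
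\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:tail}}

We use the AKT lower bound \citep{AKT,BL} in the following form. Let $\lambda$ be the uniform law on a square of side $a$, and let $\lambda_n,\lambda_n'$ be independent empirical measures of $\lambda$. Then
\begin{equation}\label{eq:AKTlower}
2\,\E\,\W(\lambda_n,\lambda)\ge\E\,\W(\lambda_n,\lambda_n')\ge c\,a\sqrt{\frac{\log n}{n}}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Put $q_j=\P(2^j\le\xi<2^{j+1})$ and $Q_j=2^j[3/4,1]^2$. The square $Q_j$ has area $4^j/16$. Given a value of $\xi$ in $[2^j,2^{j+1})$, the vector $\xi V$ has density at least $4^{-j}/16$ on $Q_j$. Fix a finite set $J\subset\Z$. Then $\nu$ is a mixture of the uniform laws on the squares $Q_j$, $j\in J$, with weights $q_j/256$, and of one further law.

Generate the sample by first drawing the component labels, and let $N_j$ be the number of labels equal to $j$. Independently redraw the positions of the points with labels in $J$, keeping all labels and all other points. The resulting empirical measure $\nu_n'$ has the same distribution as $\nu_n$.

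Suppose that, for each $j\in J$, the function $f_j$ is $1$-Lipschitz on $Q_j$ and vanishes at its center. Then $|f_j|\le2^j/4$, while $\dist(Q_i,Q_j)\ge2^j/4$ for $i<j$. So the $f_j$ together define a $2$-Lipschitz function on $\bigcup_{j\in J}Q_j$, and this function extends to the plane with the same constant. Choose each $f_j$ to be optimal for the two samples with label $j$, and apply \eqref{eq:AKTlower} conditionally on the labels. We obtain
\[
2\,\E\,\W(\nu_n,\nu)\ge\E\,\W(\nu_n,\nu_n')\ge\frac cn\sum_{j\in J}2^j\,\E\sqrt{N_j\log\max\{N_j,1\}}.
\]
By the law of large numbers, $N_j/n\to q_j/256$. Since $J$ is arbitrary, Fatou's lemma shows that the lower limit in the proposition is at least $c\sum_{j\in\Z}2^j\sqrt{q_j}$.

Finally, $\sqrt{\P(\xi>u)}\le\sum_j\sqrt{q_j}\,\mathbf 1_{\{u<2^{j+1}\}}$ for $u>0$. Hence $\|\xi V\|_{2,1}\le2\sqrt2\sum_j2^j\sqrt{q_j}$, which proves the inequality. The last assertion follows from it and from Theorem~\ref{thm:AKT}, applied to the identity map.
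\end{proof}

\subsection{Proofs of Section~\ref{sec:PW}}

\subsubsection{Proof of Theorem~\ref{thm:PW}}

We use three standard facts on log-concave laws. They are preserved by linear images and by independent sums. A log-concave vector $Y$ satisfies $(\E|Y|^4)^{1/4}\le C\,\E|Y|$ \citep{Bor}. An isotropic log-concave density on $\R^2$ is bounded below by a positive universal constant on $B(0,1/9)$ \citep[Theorem~5.14]{LV}.

\begin{proof}[Proof of Theorem~\ref{thm:PW}]
Let $\cH$ be a countable dense set of the maps $x\mapsto Ux$ with $UU^\top=I_k$. Write $\bar X_n$ for the sample mean. Then
\[
\Delta_n(\cH)=\E|\bar X_n-\E X|\le\sqrt{\tr\Sigma/n}.
\]
For a random vector $Y$ in $\R^k$, we have $\P(|Y|>u)\le\sum_{l\le k}\P(|Y_l|>u/\sqrt k)$. Hence $\Lambda(\cH)\le k^{3/2}\Lambda_\mu$, and Theorem~\ref{thm:AKT} gives \eqref{eq:PW}.

(i) On the unit ball, $\tr\Sigma\le1$ and $\Lambda_\mu\le2$, which gives the upper bound. For the lower bound, apply \eqref{eq:AKTlower} to the uniform law on $[0,1/2]^2\times\{0\}^{d-2}$.

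(ii) Here $\tr\Sigma=d$, and $\Lambda_\mu\le C$ by \eqref{eq:moment} with $q=4$. This gives the upper bound. Since $\bar X_n$ is log-concave,
\[
\E\,\PW_2(\mu_n,\mu)\ge\E|\bar X_n|\ge c\,(\E|\bar X_n|^2)^{1/2}=c\sqrt{d/n}.
\]
Next, let $\nu$ be the law of the first two coordinates of $X$. It is isotropic and log-concave. Hence $\nu=c_0\lambda+(1-c_0)\nu'$, where $c_0\in(0,1)$ is universal, $\lambda$ is uniform on $[0,1/20]^2$, and $\nu'$ is a probability measure.

Generate a sample from $\nu$ as follows. Draw $n$ points from $\lambda$. Independently of everything else, keep each point with probability $c_0$, and otherwise replace it by a draw from $\nu'$. Given the original points, the conditional mean of $\nu_n-\nu$ is $c_0(\lambda_n-\lambda)$. By \eqref{eq:dual}, Jensen's inequality and \eqref{eq:AKTlower},
\[
\E\,\PW_2(\mu_n,\mu)\ge\E\,\W(\nu_n,\nu)\ge c_0\,\E\,\W(\lambda_n,\lambda)\ge c\sqrt{\log n/n}.
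\]
The two lower bounds together prove (ii).
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:DRO}}

\begin{proof}
Put $Z=\PW_k(\mu_n,\mu)$ and fix the sample. Suppose that $Z\le r$, and let $B\in\R^{k\times d}$. Write $B=B'U$ with $B'\in\R^{k\times k}$ and $UU^\top=I_k$. There is a coupling of $\hat X\sim\mu_n$ and $Y\sim U_\#\mu$ with $\E|Y-U\hat X|\le r$. Let $\nu$ be the law of $\hat X+U^\top(Y-U\hat X)$. Then $\W(\nu,\mu_n)\le r$ and $B_\#\nu=B_\#\mu$, so \eqref{eq:DRO} holds for every $\Psi$.

Conversely, suppose that $\mathcal E_r$ holds. Take $B=U$ and $\Psi=\W(U_\#\mu_n,\cdot)$ in \eqref{eq:DRO}. Since $U$ is a contraction, $\W(U_\#\mu_n,U_\#\mu)\le r$ for every $U$. Thus $\mathcal E_r=\{Z\le r\}$.

Replacing $X_i$ by $X_i'$ changes $Z$ by at most $|X_i-X_i'|/n$. The Efron--Stein inequality therefore gives $\mathrm{Var}(Z)\le\tr\Sigma/n$. The stated confidence level follows from \eqref{eq:PW} and Chebyshev's inequality.

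Finally, let $k=2$ and let $\mu$ be isotropic and log-concave. By Theorem~\ref{thm:PW}(ii), $\mathrm{Var}(Z)\le d/n\le C(\E Z)^2$. The Paley--Zygmund inequality gives $\P(Z>\E Z/2)\ge c$. Since $\E Z\ge c\sqrt{(d+\log n)/n}$, the last assertion follows.
\end{proof}

\end{document}
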